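\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\on}{\operatorname}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\hL}{\widehat{\mathcal L}}
\newcommand{\hE}{\widehat{\mathcal E}}
\newcommand{\A}{{\mathfrak a}}
\newcommand{\B}{{\mathfrak b}}
\newcommand{\C}{{\mathfrak c}}
\newcommand{\G}{{\mathfrak g}}
\newcommand{\HH}{{\mathfrak h}}
\newcommand{\id}{\on{id}}
\newcommand{\Prim}{\on{Prim}}
\newcommand{\Lie}{\on{Lie}}
\newcommand{\coLie}{\on{coLie}}
\newcommand{\Sym}{\on{Sym}}
\newcommand{\GRT}{\on{GRT}}
\newcommand{\Aut}{\on{Aut}}
\newcommand{\Auteq}{\on{Auteq}}

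\begin{document}

\title[Autoequivalences of connected Hopf algebras]
{The Grothendieck--Teichm\"uller group is the automorphism group of the
category of connected Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Enriquez studied those operations on Lie bialgebras, and those
quantization functors, which are given by universal formulas. We show
that for conilpotent Lie bialgebras over a field $\KK$ of characteristic
zero, the formulas can be recovered from the bare category. Together with
theorems of Etingof--Kazhdan and Merkulov--Willwacher, this determines all
autoequivalences of the category of connected Hopf algebras over $\KK$: up
to isomorphism, they form the group $\GRT(\KK)\rtimes\Aut(\KK)$. It also
follows that every equivalence between the two categories is given by
universal formulas, up to an automorphism of $\KK$, and that the
automorphisms of the identity functor are the powers of the square of the
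antipode.
\end{abstract}

\maketitle

\section{Main results}

\subsection{Results on autoequivalences}

Throughout, $\KK$ has characteristic zero. Let $\cH$ be the category of
connected Hopf algebras over $\KK$, that is, of those with coradical $\KK$.
They are not assumed graded, commutative or cocommutative. Let $\cC$ be the
category of conilpotent Lie bialgebras $(\G,\mu,\delta)$ over $\KK$. Here
conilpotent means that each element is killed by all iterated cobrackets
with sufficiently many outputs. There is no condition on dimensions.

We write $\Auteq$ for the group of isomorphism classes of autoequivalences
of a category. The autoequivalences are not required to respect any
linear structure, tensor product or forgetful functor. Let
$\GRT(\KK)=\GRT_1(\KK)\rtimes\KK^\times$ be Drinfeld's graded
Grothendieck--Teichm\"uller group. A rational associator identifies it with
$\on{GT}(\KK)$ (\cite{Dr1}).

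\begin{thm}\label{thm:main}
There are group isomorphisms
$$
\Auteq(\cH)\simeq\Auteq(\cC)\simeq\GRT(\KK)\rtimes\Aut(\KK).
$$
\end{thm}

In particular $\Auteq(\cH)\simeq\on{GT}(\QQ)$ when $\KK=\QQ$. By Brown's
theorem \cite{Br} and the recent proof of the Deligne--Drinfeld conjecture
\cite{O,W3}, this is the group of rational points of the motivic Galois
group of mixed Tate motives over ${\mathbb Z}$. These two results are not
used below.

For the classical categories of algebra, the corresponding group is very
small. It is trivial for groups (\cite{Fd}) and has order two for rings
(\cite{CB}); for free Lie algebras, only automorphisms of the field
contribute (\cite{MPP}). On the other hand, the known descriptions of
$\on{GT}$ or $\GRT$ as an automorphism group \cite{Dr1,BN,Fre,MW1} start
from an operad, a prop or a similar object, in which the operations are
part of the data.

\subsection{Results on quantization functors}

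Let $\cL$ be the prop of Lie bialgebras. Thus $\cL(m,n)$ consists of the
formulas for maps $\G^{\otimes m}\to\G^{\otimes n}$ built from $\mu$ and
$\delta$. Let $\hL$ be its completion with respect to the number of
cobrackets, and set $\hE=\hL(1,1)$. The prop $\hL$ acts on the objects of
$\cC$ (Section \ref{sect:nat}).

We call a functor $\cC\to\cH$ {\em universal} if it is isomorphic to
$\G\mapsto\Sym(\G)$, with a product and a coproduct whose components belong
to $\hL$. This is the universality condition of \cite{Dr2} and
\cite[Section 1.1]{En2}, with $\hbar$ set equal to $1$. The work of
Etingof and Kazhdan \cite{EK1,EK2} gives a universal equivalence
$\cC\to\cH$ (Section \ref{sect:EK}). The dependence of quantization on
associators was studied by Tamarkin \cite{Ta}, and universal quantizations
were classified up to homotopy in \cite{MW2}. As in \cite{En1,En2}, only
functors given by formulas are considered there.

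Let $\KK$ also denote the one-dimensional Lie bialgebra. We will see that
an equivalence from $\cC$ to $\cC$, or to $\cH$, takes it to $\KK$, or to
$\KK[x]$. The endomorphisms of these objects are the scalars, and the
equivalence acts on them by a field automorphism. We call the equivalence
{\em linear} if this automorphism is the identity. Any equivalence becomes
linear after base change along a unique element of $\Aut(\KK)$.

\begin{thm}\label{thm:quant}
Every linear equivalence $\cC\to\cH$ is universal. The isomorphism classes
of linear equivalences form a torsor under $\GRT(\KK)$.
\end{thm}

\subsection{Recovering the operations from the category}

Let $\omega$ be the forgetful functor from $\cC$ to vector spaces. The
following is a form of Enriquez's description of $\cL$
(\cite[Proposition 2.1 and Remark 1]{En2}) in which only functoriality is
assumed.

\begin{prop}\label{prop:nat}
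For $m,n\geq1$, the map from $\hL(m,n)$ to the space of natural
transformations $\omega^{\otimes m}\to\omega^{\otimes n}$ is bijective.
\end{prop}

The main step of the paper is to recover $\omega$ itself.

\begin{thm}\label{thm:fiber}
If $T$ is a linear autoequivalence of $\cC$, then the functors $\omega$
and $\omega\circ T$ are isomorphic.
\end{thm}

For groups or Lie algebras, one recovers the forgetful functor from the
free object on one generator. This is not possible in $\cC$: the functor
$\omega$ preserves neither products nor coproducts, so it has no adjoint
on either side. Morphisms from $\KK$ only see primitive elements. We use
instead the primitive elements of $(\HH\times\KK)\sqcup\KK$, and the
derivation
$$
D=\mu\circ\delta
$$
of \cite[Theorem 1.2]{En2}. A homogeneous component of this space of
primitive elements is the kernel of an operator on $U(\HH)$ which extends
$D/2$. If $\HH$ is the direct sum of $\G$ and of a fixed object in which
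$D$ has an infinite Jordan block, this kernel contains a natural copy of
$\G$.

Once Theorem \ref{thm:fiber} is proved, autoequivalences come from
automorphisms of $\hL$, and we quote \cite{MW1,W1,W2} for the computation
of these. Enriquez's theorem on derivations gives the remaining part of
the picture.

\begin{cor}\label{cor:S}
The automorphisms of the identity functor of $\cC$ are the $\exp(cD)$,
$c\in\KK$. Those of the identity functor of $\cH$ are the powers
$(S^2)^c$, $c\in\KK$, where $S$ is the antipode.
\end{cor}

\section{Proof of Proposition \ref{prop:nat}}\label{sect:nat}

\subsection{Normal forms}

The cocycle identity rewrites $\delta\circ\mu$ as a sum of terms in which
one cobracket is followed by one bracket. So an element of $\cL(m,n)$ with
$k$ cobrackets is a combination of {\em normal forms}: first $k$
cobrackets, then a permutation of the resulting $m+k$ tensor factors, then
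brackets.

If $\G$ is in $\cC$, a given element of $\G^{\otimes m}$ is killed by all
normal forms with $k$ large. Hence $\hL$ acts on $\G$. In particular, $D$
is locally nilpotent. The algebra $\hE$ is complete and graded, with
degree zero part $\KK$, so an element of $\hE$ is invertible as soon as its
constant term is nonzero.

In any Lie bialgebra, let $\G_i$ be the space of elements killed by all
iterated cobrackets with $i+1$ outputs. This is the coradical filtration,
and $\G_1=\Prim\G$ is the kernel of $\delta$. Normal forms show that
\begin{equation}\label{eq:filt}
[\G_i,\G_j]\subset\G_{i+j-1}.
\end{equation}
So $\Prim\G$ is a Lie subbialgebra, and a Lie bialgebra which is generated
as a Lie algebra by the union of the $\G_i$ is conilpotent.

For a vector space $V$, let $\Lie(V)$ be the free Lie algebra on $V$, and
let $p:\coLie(V)\to V$ be the cofree conilpotent Lie coalgebra. If $\C$ is
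a conilpotent Lie coalgebra, its cobracket extends uniquely to a cocycle on
$\Lie(\C)$. This gives an object $F(\C)$ of $\cC$, as in \cite{En2}.

\subsection{Proof of Proposition \ref{prop:nat}}

For $\G$ in $\cC$, let $\iota:\G\to\coLie(\G)$ and $\pi:\Lie(\G)\to\G$ be
the morphisms of Lie coalgebras and of Lie algebras which extend the
identity. Let $W$ be the space of natural transformations
$$
g_V:\coLie(V)^{\otimes m}\to\Lie(V)^{\otimes n}.
$$
Both sides are Schur functors. So $W$ is the product over $N$ of the spaces
of ${\mathfrak S}_N$-equivariant maps between their multilinear parts of
degree $N$. The formula
\begin{equation}\label{eq:fg}
f_\G=\pi^{\otimes n}\circ g_\G\circ\iota^{\otimes m}
\end{equation}
takes the $N$th factor onto the span of the normal forms with $N-m$
cobrackets. It therefore defines a surjection $W\to\hL(m,n)$. It is enough
to show that $g\mapsto f$ is a bijection from $W$ to the natural
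transformations $\omega^{\otimes m}\to\omega^{\otimes n}$.

Given such a transformation $f$, evaluate it on $F(\coLie V)$, restrict it
to $\coLie(V)^{\otimes m}$, and compose with $\Lie(p)^{\otimes n}$. This
defines $\bar f\in W$. The maps
$$
\pi:F(\G)\to\G,\qquad F(\iota):F(\G)\to F(\coLie\G)
$$
are morphisms of $\cC$, and $\Lie(p)\circ F(\iota)=\id$. The naturality of
$f$ with respect to these two morphisms gives (\ref{eq:fg}) with
$g=\bar f$.

Conversely, suppose that $f$ is defined by (\ref{eq:fg}). For
$\C=\coLie V$, the restriction of $f_{F(\C)}$ to $\C^{\otimes m}$ is
$g_\C\circ\iota^{\otimes m}$. Since $\coLie(p)\circ\iota$ is the identity
of $\C$, we get
$$
\bar f_V=\Lie(p)^{\otimes n}\circ g_\C\circ\iota^{\otimes m}
=g_V\circ(\coLie(p)\circ\iota)^{\otimes m}=g_V .
$$
\hfill\qed

\section{Proof of Theorem \ref{thm:fiber}}

\subsection{Coproducts and products}\label{sect:prod}

The coproduct $\G\sqcup\HH$ in $\cC$ is the free product $\A$ of the Lie
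algebras $\G$ and $\HH$. Indeed, a cocycle $\A\to\wedge^2\A$ is the same as
a Lie algebra section of $\A\ltimes\wedge^2\A\to\A$, so the two cobrackets
extend uniquely to $\A$. The elements satisfying the co-Jacobi identity
form a subalgebra, which contains $\G$ and $\HH$. Conilpotency follows from
(\ref{eq:filt}).

By Lazard elimination, $\HH\sqcup\KK y$ is the semidirect product of $\HH$
with the free Lie algebra on $U(\HH)y$. So its part of degree one in $y$ is
$U(\HH)$, with $\HH$ acting by left multiplication. On this part the
cobracket is $\rho-\rho^{21}$, for a coaction
$$
\rho:U(\HH)\to\HH\otimes U(\HH),\qquad \rho(m)=m_{-1}\otimes m_0 .
$$
Write $\delta(u)=u'\otimes u''$ for $u\in\HH$, omitting summation signs.
The cocycle identity shows that $\rho$ is determined by $\rho(1)=0$ and
\begin{equation}\label{eq:rho}
\rho(um)=[u,m_{-1}]\otimes m_0+m_{-1}\otimes um_0+u'\otimes u''m .
\end{equation}

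Products are constructed dually. A conilpotent Lie coalgebra is the union
of its finite-dimensional subcoalgebras. So linear duality identifies
$\cC^{op}$ with the category of linearly compact Lie bialgebras whose Lie
algebra is pronilpotent. The argument above, with completed tensor
products, shows that the coproduct in this category is the pronilpotent
completion of the free product.

In particular, $\HH\times\KK$ is the direct sum of its components of degree
$0,1,2,\dots$ for the scaling of $\KK$. The component of degree $0$ is
$\HH$. The component $N$ of degree $1$ is dual to the completed enveloping
algebra of $\HH^*$. On $N$ we write
$$
\delta(n)=n_{-1}\otimes n_0-n_0\otimes n_{-1},\qquad n_{-1}\in\HH .
$$
Let $\epsilon:N\to\KK$ be the restriction of the second projection. It has
two properties.
\begin{enumerate}
\item[(a)] $\epsilon([\HH,N])=0$, because the projection is a morphism of
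Lie algebras.
\item[(b)] If $M$ is a conilpotent $\HH$-comodule, then
$\epsilon\otimes\id$ is an isomorphism from the kernel of the coaction on
$N\otimes M$ onto $M$.
\end{enumerate}
Property (b) is dual to the fact that the coinvariants of the tensor
product of a free module of rank one with $M^*$ are $M^*$.

\subsection{What an autoequivalence preserves}

Let $\cV\subset\cC$ be the full subcategory of the objects with
$\mu=\delta=0$. It is the category of vector spaces.

\begin{lemma}\label{lemma:basic}
Let $T$ be any autoequivalence of $\cC$.

1) $T\KK\simeq\KK$, and $T$ preserves $\cV$.

2) There is a natural isomorphism $T(\G\oplus\HH)\simeq T\G\oplus T\HH$.

3) $T$ acts on $\on{End}(\KK)=\KK$ by a field automorphism $\sigma$, and
there is a natural $\sigma$-semilinear bijection $\Prim\G\to\Prim T\G$.
\end{lemma}

{\em Proof of Lemma.}
We have $\on{Hom}(\KK,\G)=\Prim\G$. So a monomorphism $f$ is injective on
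$\G_1$. If it is injective on $\G_i$ and $x\in\G_{i+1}\cap\ker f$, then
$\delta(x)\in\G_i\otimes\G_i$ is killed by $f\otimes f$. Hence
$x\in\G_1$, and $x=0$. Thus the monomorphisms are the injections. The
surjections are the morphisms which factor through no proper subobject.
So $T$ preserves injections, surjections and images.

1) Every nonzero object contains a copy of $\KK$. So $\KK$ is the only
object with exactly two subobjects, and $T\KK\simeq\KK$. The cobracket of
$\G$ is zero if and only if no proper subobject contains the images of all
morphisms $\KK\to\G$. The morphisms $\G\to\KK$ are the linear forms which
vanish on $[\G,\G]$. So an object with zero cobracket is in $\cV$ if and
only if each nonzero morphism $\KK\to\G$ has a nonzero composite with some
morphism $\G\to\KK$. These conditions are preserved by $T$.

2) The canonical morphism $\G\sqcup\HH\to\G\times\HH$ is the composite of a
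surjection onto $\G\oplus\HH$ and of an injection. So $\G\oplus\HH$ is its
image.

3) Fix an isomorphism $T\KK\simeq\KK$. Then $T$ induces natural bijections
$t:\Prim\G\to\Prim T\G$ and a multiplicative bijection $\sigma$ of $\KK$,
with $t(cu)=\sigma(c)t(u)$. Since $T$ preserves the coproduct
$\KK\sqcup\KK$, which is a free Lie algebra on two generators, there is a
Lie polynomial $q$ such that
$$
t(u_1+u_2)=q(t(u_1),t(u_2))
$$
for all $\G$ and all $u_1,u_2\in\Prim\G$. Replacing $u_i$ by $cu_i$ shows
that $q$ is homogeneous of degree one. Taking $u_1=0$ or $u_2=0$ gives
$q(x_1,x_2)=x_1+x_2$. So $t$ is additive, and so is $\sigma$, which is the
case $\G=\KK$.
\hfill\qed\medskip

\subsection{The functor $X$}

For $\HH$ in $\cC$, the object
$$
Y(\HH)=(\HH\times\KK)\sqcup\KK
$$
is bigraded by the scalings of the two copies of $\KK$. Let $X(\HH)$ be the
space of its primitive elements of bidegree $(1,1)$. Equivalently, multiply
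either copy of $\KK$ by $2$. This gives two automorphisms of $Y(\HH)$, and
$X(\HH)$ is their common eigenspace in $\Prim Y(\HH)$ for the eigenvalue
$2$.

An autoequivalence preserves products and coproducts. So if $T$ is linear,
Lemma \ref{lemma:basic} gives a natural linear isomorphism
\begin{equation}\label{eq:XT}
X(\HH)\simeq X(T\HH).
\end{equation}

We now compute $X$. Define an operator $\kappa$ on $U(\HH)$ by
$\kappa(m)=m_{-1}m_0$. By (\ref{eq:rho}), it has the following properties:
\begin{itemize}
\item $\kappa(u)=u'u''=\frac12D(u)$ for $u\in\HH$;
\item $\kappa=\kappa\otimes\id+\id\otimes\kappa$ on
$U(\G\oplus\HH)=U(\G)\otimes U(\HH)$;
\item $\kappa=0$ if $\HH$ is in $\cV$.
\end{itemize}

\begin{prop}\label{prop:X}
$X(\HH)$ is naturally isomorphic to the kernel of $\kappa$ on $U(\HH)$.
\end{prop}

{\em Proof.}
Set $P=\HH\times\KK$ and $M=U(\HH)$. The components of $Y(\HH)$ of bidegrees
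$(0,0)$, $(1,0)$ and $(0,1)$ are $\HH$, $N$ and $M$. The component of
bidegree $(1,1)$ is the part of degree one of $U(P)$. By the
Poincar\'e--Birkhoff--Witt theorem, multiplication identifies it with
$N\otimes M$. Formula (\ref{eq:rho}), applied to $P$, gives
$$
\rho(nm)=\big(n_{-1}\otimes n_0m+m_{-1}\otimes nm_0\big)
-\big([m_{-1},n]\otimes m_0+n_0\otimes n_{-1}m\big).
$$
The first parenthesis lies in $\HH\otimes(N\otimes M)$. It is the coaction
of $\HH$ on the tensor product $N\otimes M$; let $Z$ be its kernel. The
second parenthesis lies in $N\otimes M$, and we call it
$\Omega(n\otimes m)$. Then
$$
X(\HH)=\{z\in Z\mid\Omega(z)=0\}.
$$

Let $z=\sum n\otimes m$ belong to $Z$. Its cobracket in $Y(\HH)$ is
$\Omega(z)^{21}-\Omega(z)$. The component in $\HH\otimes N\otimes M$ of the
co-Jacobi identity for $z$ says that $\Omega(z)$ is again in $Z$. So by
property (b), $\Omega(z)$ vanishes if and only if
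$(\epsilon\otimes\id)\Omega(z)$ does. Using property (a), and then the
equation $z\in Z$, we find
$$
(\epsilon\otimes\id)\Omega(z)=\sum\epsilon(n_0)\,n_{-1}m
=-\sum\epsilon(n)\,m_{-1}m_0=-\kappa\big((\epsilon\otimes\id)z\big).
$$
Therefore the isomorphism $\epsilon\otimes\id:Z\to M$ takes $X(\HH)$ onto
$\ker\kappa$.
\hfill\qed\medskip

\begin{remark}
The modules $M$ and $N$, and the isomorphism $Z\simeq M$, are those from
which Etingof and Kazhdan build their fiber functor \cite{EK1,EK2}. What
matters here is that they occur inside an object defined by universal
properties alone.
\end{remark}

\subsection{An infinite Jordan block}

\begin{lemma}\label{lemma:b}
There is an object $\B$ of $\cC$ with elements $v_0,v_1,\dots$ such that
$v_0\neq0$, $\kappa(v_0)=0$ and $\kappa(v_k)=v_{k-1}$ for $k\geq1$.
\end{lemma}

{\em Proof of Lemma.}
Let $\C$ be the conilpotent Lie coalgebra with basis $a,v_0,v_1,\dots$ and
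cobracket
$$
\delta(a)=0,\qquad \delta(v_k)=a\otimes v_{k-1}-v_{k-1}\otimes a,
$$
where $v_{-1}=0$. In $F(\C)$, the elements $w_k=[a,v_k]-v_k$ satisfy
$\delta(w_k)=a\otimes w_{k-1}-w_{k-1}\otimes a$. So the ideal which they
generate is a coideal. Let $\B$ be the quotient. As a Lie algebra, it is
the semidirect product of $\KK a$ with the free Lie algebra on the $v_k$,
so $v_0\neq0$. Finally, $\kappa(v_k)=[a,v_{k-1}]=v_{k-1}$.
\hfill\qed\medskip

\subsection{End of proof of Theorem \ref{thm:fiber}}

We identify $X$ with $\ker\kappa$. For $\G$ in $\cC$ and $u\in\G$, set
$$
i_\G(u)=\sum_{k\geq0}(-1)^k\kappa^k(u)\otimes v_k\in U(\G)\otimes U(\B).
$$
The sum is finite because $D$ is locally nilpotent. It is killed by
$\kappa\otimes\id+\id\otimes\kappa$, since the terms cancel in pairs. So
$i_\G$ is a natural linear map from $\G$ to $X(\G\oplus\B)$.

Let $T$ be a linear autoequivalence. By (\ref{eq:XT}) and part 2) of Lemma
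\ref{lemma:basic}, there is an isomorphism, natural in $\G$,
$$
\psi_\G:X(\G\oplus\B)\longrightarrow X(T\G\oplus T\B)\subset
U(T\G)\otimes U(T\B).
$$

Suppose first that $\G=V$ is in $\cV$. Then $TV$ is in $\cV$, and part 3)
of Lemma \ref{lemma:basic} identifies it naturally with $V$. Since $\kappa$
vanishes on $U(V)=\Sym(V)$, the map $\psi_V$ is an isomorphism
$$
\Sym(V)\otimes X(\B)\longrightarrow\Sym(V)\otimes X(T\B),
$$
natural in $V$. It commutes with the homotheties of $V$, so it preserves
the degree in $V$. In degree one, naturality forces it to be
$\id_V\otimes\phi$, where $\phi:X(\B)\to X(T\B)$ is an isomorphism
independent of $V$. Choose a linear form $\ell$ on $U(T\B)$ such that
$\ell(\phi(v_0))=1$.

For arbitrary $\G$, let $e:U(T\G)\to T\G$ be the projection given by the
symmetrization isomorphism $U(T\G)\simeq\Sym(T\G)$. Set
$$
\eta_\G=(e\otimes\ell)\circ\psi_\G\circ i_\G:\G\longrightarrow T\G .
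$$
This is a natural transformation $\omega\to\omega\circ T$. For $V$ in
$\cV$ we have $i_V(u)=u\otimes v_0$, so $\eta_V$ is an isomorphism.

Let $T'$ be a quasi-inverse of $T$. It is linear, so the same construction
gives $\eta':\omega\to\omega\circ T'$, which is an isomorphism on $\cV$. The
composite
$$
\G\xrightarrow{\ \eta_\G\ }T\G\xrightarrow{\ \eta'_{T\G}\ }T'T\G\simeq\G
$$
is a natural endomorphism of $\omega$. By Proposition \ref{prop:nat}, it is
an element of $\hE$. Its constant term is the scalar by which it acts on
$\cV$, and this is nonzero. So the composite is invertible. Hence $\eta$ is
injective, and $\eta'$ is surjective because $T$ is essentially surjective.
Exchanging $T$ and $T'$, we see that $\eta$ is also surjective.
\hfill\qed

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:quant}}

\subsection{Autoequivalences of $\cC$}\label{sect:C}

A continuous $\KK$-linear endomorphism $\theta$ of the prop $\hL$ is
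determined by the two series
$$
\theta(\mu)=a\mu+\cdots,\qquad\theta(\delta)=b\delta+\cdots .
$$
Each omitted term has some genus $g\geq1$: it contains $g$ more brackets
and $g$ more cobrackets than the first term. So $\theta$ is invertible if
and only if $ab\neq0$.

For $\G$ in $\cC$, let $\theta^*\G$ be the space $\G$ with the operations
$\theta(\mu)$ and $\theta(\delta)$. An iterate of $\theta(\delta)$ with
$k+1$ outputs only has terms with at least $k$ cobrackets, so $\theta^*\G$
is conilpotent. Thus $\theta\mapsto(\theta^{-1})^*$ is a homomorphism from
$\Aut(\hL)$ to the group of classes of linear autoequivalences of $\cC$.

\begin{lemma}\label{lemma:out}
This homomorphism is surjective. Its kernel consists of the conjugations by
invertible elements of $\hE$.
\end{lemma}

{\em Proof of Lemma.}
Let $T$ be a linear autoequivalence. Use Theorem \ref{thm:fiber} to
transport the bracket and cobracket of $T\G$ to the vector space $\G$. By
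Proposition \ref{prop:nat}, the resulting operations are elements of
$\hL(2,1)$ and $\hL(1,2)$, and they satisfy the Lie bialgebra axioms in
$\hL$. They define an endomorphism $\theta$ with $T\simeq\theta^*$.

If $a=0$, then $\theta^*$ sends every Lie algebra with zero cobracket into
$\cV$. If $b=0$, it sends every conilpotent Lie coalgebra with zero bracket
into $\cV$. Both are impossible, since a quasi-inverse of $T$ preserves
$\cV$. So $\theta$ is an automorphism.

An isomorphism between $\theta^*$ and the identity functor is a natural
automorphism of $\omega$ which intertwines $(\theta(\mu),\theta(\delta))$
with $(\mu,\delta)$. Proposition \ref{prop:nat} then gives the statement on
the kernel.
\hfill\qed\medskip

We now use the following result.

\medskip\noindent
{\bf Theorem} (Merkulov--Willwacher \cite[Theorem 1.2.1]{MW1}, with
Willwacher \cite{W1,W2}). {\em The Lie algebra of continuous derivations of
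$\hL$ of positive genus, modulo the inner derivations given by elements of
$\hE$, is isomorphic to ${\mathfrak{grt}}_1$. The isomorphism is defined
over $\QQ$ and takes genus to weight.}
\medskip

Let us explain how this is read from \cite{MW1}. There, a morphism of dg
Lie algebras is constructed from the oriented graph complex
$\on{GC}^{or}_3$ to the derivation complex of the completed minimal
resolution of the Lie bialgebra properad. It is shown to be a
quasi-isomorphism up to one rescaling class, which has genus zero. By
\cite{W1,W2}, $H^0(\on{GC}^{or}_3)={\mathfrak{grt}}_1$. The derivation
complex has a component for each arity $(m,n)$ with $m,n\geq1$. Replacing
the resolution by its cohomology gives a quasi-isomorphic complex, with
$\hE$ in degree $-1$ and the antisymmetric parts of $\hL(2,1)$ and
$\hL(1,2)$ in degree $0$. Its cocycles of degree $0$ are the derivations of
$\hL$, and its coboundaries are the inner ones. The resulting
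identification respects Lie brackets, since it takes a derivation of the
resolution to the derivation induced on cohomology.

The group $\Aut(\hL)$ is the semidirect product of the torus of scalings
$(a,b)$ with the prounipotent group of automorphisms for which $a=b=1$. The
latter is the exponential of the Lie algebra of derivations of positive
genus. Likewise, an invertible element of $\hE$ is a nonzero scalar times
the exponential of an element of positive degree. Conjugation by scalars
gives the subtorus $ab=1$. The quotient torus is $\KK^\times$, with
coordinate $ab$, and it acts on derivations through the grading by genus.
So Lemma \ref{lemma:out} identifies the group of classes of linear
autoequivalences with $\GRT_1(\KK)\rtimes\KK^\times=\GRT(\KK)$.

By Lemma \ref{lemma:basic}, this group is the kernel of a homomorphism
$\Auteq(\cC)\to\Aut(\KK)$. Base change splits this homomorphism, and it
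acts on $\Aut(\hL)$ through the coefficients of the series. This proves
Theorem \ref{thm:main} for $\cC$.

\subsection{Passage to Hopf algebras}\label{sect:EK}

\begin{lemma}\label{lemma:EK}
There is a universal linear equivalence $Q_0:\cC\to\cH$.
\end{lemma}

This is a consequence of the Etingof--Kazhdan theorem. We include the
argument because that theorem is usually stated with a formal parameter.

\medskip
{\em Proof of Lemma.}
In \cite{EK1,EK2}, a Hopf algebra structure on $\Sym(\G)[[\hbar]]$ is
constructed by universal formulas in which $\hbar$ counts the cobrackets.
The corresponding morphism of completed props is an isomorphism
(\cite{EK2}, \cite[Section 4]{EE}). Let us reverse all arrows in this
statement; the prop $\cL$ is isomorphic to its opposite. We obtain two
mutually inverse constructions.

The first takes a Lie bialgebra $\G$ to a bialgebra $\Sym(\G)[[\hbar]]$,
commutative modulo $\hbar$, by formulas in which $\hbar$ counts the
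brackets. The second starts from a bialgebra which is commutative modulo
$\hbar$. It gives an idempotent, and a Lie bialgebra structure on its image,
by series in the bialgebra operations and the commutator divided by
$\hbar$. These series are homogeneous if $\hbar$ has degree $1$ and the
divided commutator has degree $-1$. They converge for the topology defined
by the powers of $\hbar$ and by long products of elements of the
augmentation ideal.

Call an exhaustive filtration $0=\G_0\subset\G_1\subset\cdots$ of a Lie
bialgebra admissible if it is preserved by $\delta$ and satisfies
(\ref{eq:filt}). Call an exhaustive filtration
$\KK=H_0\subset H_1\subset\cdots$ of a bialgebra admissible if it is
preserved by the product and coproduct, and the associated graded algebra
is commutative. An object with an admissible filtration is conilpotent,
respectively connected. Conversely, on objects of $\cC$ and $\cH$ the
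coradical filtration is admissible, by (\ref{eq:filt}) and
\cite[Theorem 11.2.5]{Sw}. It is preserved by all morphisms.

The Rees construction turns admissibly filtered objects into graded objects
which are free over $\KK[\hbar]$, and conversely. On the Lie side we use the
bracket $\hbar^{-1}\mu$, of degree $-1$. All the series above terminate on
an element of a given degree $d$. Indeed, none of the basic operations
raises the degree, and a bracket or divided commutator lowers it by one.
Moreover, an operation which passes through more than $d$ tensor factors of
positive degree gives zero.

So the two constructions are inverse equivalences between admissibly
filtered objects. After setting $\hbar=1$, neither they nor the isomorphisms
between their composites and the identity refer to the filtrations. They
therefore give inverse equivalences between $\cC$ and $\cH$. The functor
$Q_0:\cC\to\cH$ is universal by construction. It is linear because it takes
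a morphism $f$ to $\Sym(f)$.
\hfill\qed\medskip

Lemma \ref{lemma:EK} and Section \ref{sect:C} complete the proof of Theorem
\ref{thm:main}.

\subsection{Proof of Theorem \ref{thm:quant}}

An equivalence $Q:\cC\to\cH$ is isomorphic to $Q_0\circ T$, for a unique
class $T$ in $\Auteq(\cC)$. By Lemma \ref{lemma:basic}, $Q$ takes $\KK$ to
$\KK[x]$ and acts on scalars by a field automorphism, and $Q$ is linear if
and only if $T$ is. So the classes of linear equivalences form a torsor
under $\GRT(\KK)$. If $T$ is linear, then $T\simeq\theta^*$ by Lemma
\ref{lemma:out}. Hence $Q$ is isomorphic to $\G\mapsto\Sym(\G)$, with the
operations obtained by applying $\theta$ to the formulas for $Q_0$. So $Q$
is universal.
\hfill\qed

\subsection{Proof of Corollary \ref{cor:S}}

By Proposition \ref{prop:nat}, an automorphism of the identity functor of
$\cC$ is an invertible element $f$ of $\hE$ which commutes with $\mu$ and
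$\delta$. The equation $f\circ\mu=\mu\circ(f\otimes f)$ forces its constant
term to be $1$. So $\log f$ is defined and is a derivation of $\mu$. The
same holds for each of its homogeneous components, which are finite
formulas. By \cite[Theorem 1.2]{En2}, such a derivation is a multiple of
$D$. Conversely, $D$ is a locally nilpotent derivation and coderivation, so
each $\exp(cD)$ is an automorphism.

Applying $Q_0$, we see that the automorphisms of the identity functor of
$\cH$ form a one-parameter group of locally unipotent operators. This group
contains $S^2$, so it is enough to check that $S^2\neq\id$. Take the free
algebra on $x,y,z$, with $x$ and $y$ primitive and
$\Delta(z)=z\otimes1+1\otimes z+x\otimes y$. It is a connected Hopf algebra,
and $S^2(z)=z-[x,y]$.
\hfill\qed

\begin{remark}
Conilpotency is used to make the series converge and to make $D$ locally
nilpotent. The proof also uses infinite-dimensional products and
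coproducts. So it does not determine the autoequivalences of the category
of all Lie bialgebras, or of the finite-dimensional ones. Nor does it
classify the quantization functors which are not equivalences.
\end{remark}

\begin{thebibliography}{MW2}

\bibitem[BN]{BN} D. Bar-Natan, {\em On associators and the
Grothendieck--Teichm\"uller group I}, Selecta Math. 4 (1998), 183--212.

\bibitem[Br]{Br} F. Brown, {\em Mixed Tate motives over ${\mathbb Z}$},
Ann. of Math. 175 (2012), 949--976.

\bibitem[CB]{CB} W. E. Clark, G. M. Bergman, {\em The automorphism class
group of the category of rings}, J. Algebra 24 (1973), 80--99.

\bibitem[Dr1]{Dr1} V. Drinfeld, {\em On quasitriangular quasi-Hopf algebras
and on a group that is closely connected with
$\on{Gal}(\overline\QQ/\QQ)$}, Leningrad Math. J. 2 (1991), 829--860.

\bibitem[Dr2]{Dr2} V. Drinfeld, {\em On some unsolved problems in quantum
group theory}, Lecture Notes in Math. 1510 (1992), 1--8.

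\bibitem[En1]{En1} B. Enriquez, {\em Quantization of Lie bialgebras and
shuffle algebras of Lie algebras}, Selecta Math. 7 (2001), 321--407.

\bibitem[En2]{En2} B. Enriquez, {\em On some universal algebras associated
to the category of Lie bialgebras}, Adv. Math. 164 (2001), 1--23;
math/0101059.

\bibitem[EE]{EE} B. Enriquez, P. Etingof, {\em On the invertibility of
quantization functors}, J. Algebra 289 (2005); math/0306212.

\bibitem[EK1]{EK1} P. Etingof, D. Kazhdan, {\em Quantization of Lie
bialgebras I}, Selecta Math. 2 (1996), 1--41.

\bibitem[EK2]{EK2} P. Etingof, D. Kazhdan, {\em Quantization of Lie
bialgebras II}, Selecta Math. 4 (1998), 213--231.

\bibitem[Fd]{Fd} P. Freyd, {\em Abelian categories}, Harper and Row, 1964.

\bibitem[Fre]{Fre} B. Fresse, {\em Homotopy of operads and
Grothendieck--Teichm\"uller groups}, Math. Surveys Monogr. 217, AMS, 2017.

\bibitem[MPP]{MPP} G. Mashevitzky, B. Plotkin, E. Plotkin,
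{\em Automorphisms of the category of free Lie algebras}, J. Algebra 282
(2004), 490--512.

\bibitem[MW1]{MW1} S. Merkulov, T. Willwacher, {\em Deformation theory of
Lie bialgebra properads}, in: Geometry and Physics, vol. I, Oxford Univ.
Press, 2018; arXiv:1512.05252.

\bibitem[MW2]{MW2} S. Merkulov, T. Willwacher, {\em Classification of
universal formality maps for quantizations of Lie bialgebras}, Compos.
Math. 156 (2020); arXiv:1605.01282.

\bibitem[O]{O} OpenAI, {\em The Deligne--Drinfeld conjecture}, preprint,
2026.

\bibitem[Sw]{Sw} M. Sweedler, {\em Hopf algebras}, Benjamin, 1969.

\bibitem[Ta]{Ta} D. Tamarkin, {\em Quantization of Lie bialgebras via the
formality of the operad of little disks}, Geom. Funct. Anal. 17 (2007),
537--604.

\bibitem[W1]{W1} T. Willwacher, {\em M. Kontsevich's graph complex and the
Grothendieck--Teichm\"uller Lie algebra}, Invent. Math. 200 (2015),
671--760.

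\bibitem[W2]{W2} T. Willwacher, {\em The oriented graph complexes}, Comm.
Math. Phys. 334 (2015), 1649--1666.

\bibitem[W3]{W3} T. Willwacher, {\em The Deligne--Drinfeld conjecture after
OpenAI}, arXiv:2610.15592.

\end{thebibliography}

\end{document}
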